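\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rep}{\operatorname{Rep}_1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\rb}{\operatorname{rb}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

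\begin{document}

\title[Legendrian DGA representations and characters]{Legendrian DGA Representations, Characters of $\mathrm{GL}(n,\F_q)$, and Colored Knot Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a Legendrian knot in standard contact $\R^3$ and $\F_q$ any finite field. We count the $n$-dimensional ungraded representations of the Legendrian contact homology DGA of $K$, weighted by an arbitrary irreducible character of $\mathrm{GL}(n,\F_q)$ evaluated on the monodromy. The result is a product of specializations of colored Kauffman and HOMFLY-PT polynomials, in which all colors occur. Hence the normalized number of representations with any prescribed monodromy depends only on the framed knot type. The case of the trivial character in characteristic $2$ is a theorem of Murray and Rutherford. We also show that this invariance does not extend from point counts to varieties, already for $n=1$. This disproves Ng's conjecture on the abelianized characteristic algebra and its refinement by Ng and Rutherford.
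\end{abstract}

\maketitle

\section{Introduction}

This article concerns the part of Legendrian contact homology that is governed by the $2$-variable knot polynomials. Fuchs and Tabachnikov \cite{FT} observed that the Kauffman and HOMFLY-PT polynomials bound the Thurston--Bennequin number of a Legendrian link $K\subset\R^3$. For the framed polynomials $F_K$ and $P_K$, taken with the contact framing, the bounds say that no positive power of $a$ occurs. Rutherford \cite{R} identified the constant terms with the ungraded and $2$-graded ruling polynomials that come from work of Chekanov--Pushkar \cite{ChP} and Fuchs \cite{F}:
\begin{equation}\label{eq:R}
F_K(a,z)|_{a^{-1}=0}=R^1_K(z),\qquad P_K(a,z)|_{a^{-1}=0}=R^2_K(z).
\end{equation}
Henry and Rutherford \cite{HR} showed that ruling polynomials count augmentations of the Legendrian contact homology DGA $(\mathcal A(K),\partial)$ over finite fields. Leverson and Rutherford \cite{LR} related $2$-graded representations on $\F_q^n$ to the HOMFLY-PT polynomial colored by the one-row partition $(n)$. Murray and Rutherford \cite{MR} then proved that, when $q$ is a power of $2$, the total number of ungraded representations on $\F_q^n$ is a specialization of the Kauffman polynomial colored by $(n)$. This leaves open the case of odd $q$ and the meaning of the other colors. As they point out, it also raises the question of how much of the DGA is determined by the framed knot type.

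To state our results, let $K$ be an oriented Legendrian knot with one base point, $t\in\mathcal A(K)$ the corresponding invertible generator, and $\rb(K)$ the number of Reeb chords. An \emph{ungraded representation} on $\F_q^n$ is a unital ring homomorphism $f\colon\mathcal A(K)\to\End(\F_q^n)$ with $f\circ\partial=0$. This makes sense in every characteristic. For a class function $\chi$ on $G_n=\mathrm{GL}(n,\F_q)$, set
\begin{equation}\label{eq:def}
\Rep(K,\chi)=q^{-n^2\rb(K)/2}\,|G_n|^{-1}\sum_f\chi(-f(t)).
\end{equation}
For $\chi=1$ this is the total representation number $\Rep(K,\F_q^n)$ of \cite{LR,MR}.

The irreducible characters $\chi_{\bl}$ of $G_n$ are indexed by functions $\bl$ that assign a partition $\bl(\pi)$ to each cuspidal representation $\pi$ of each group $G_{d(\pi)}$, with $\sum_\pi d(\pi)|\bl(\pi)|=n$; see \cite{Gr} and Section~\ref{sec:ind}. Write $\pi^\vee$ for the dual of $\pi$. Let $F_{\lambda,K}(a,s)$ be the framed Kauffman polynomial colored by a partition $\lambda$, and $P_{\lambda,\mu,K}(a,s)$ the framed HOMFLY-PT polynomial colored by a pair of partitions; see Section~\ref{sec:colored}.

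\begin{Theorem}\label{thm:main}
For any Legendrian knot $K\subset\R^3$, the specializations
\[
F^0_{\lambda,K}(s)=F_{\lambda,K}(a,s)|_{a^{-1}=0},\qquad P^0_{\lambda,\mu,K}(s)=P_{\lambda,\mu,K}(a,s)|_{a^{-1}=0}
\]
are well defined and have no poles at real $s>1$. For every prime power $q$ and every irreducible character $\chi_{\bl}$ of $\mathrm{GL}(n,\F_q)$,
\[
\Rep(K,\chi_{\bl})=\prod_{\pi=\pi^\vee}F^0_{\bl(\pi),K}\big(q^{d(\pi)/2}\big)\prod_{\{\pi,\pi^\vee\},\ \pi\ne\pi^\vee}P^0_{\bl(\pi),\bl(\pi^\vee),K}\big(q^{d(\pi)/2}\big).
\]
\end{Theorem}

The \emph{unipotent} character $\chi^\lambda$ is the one for which $\bl$ assigns $\lambda$ to the trivial representation of $G_1$ and the empty partition to all others. In particular $\chi^{(n)}=1$.

\begin{Corollary}\label{cor:main}
Let $q$ be any prime power.
\begin{enumerate}
\item For every partition $\lambda$ of $n$, $\Rep(K,\chi^\lambda)=F^0_{\lambda,K}(q^{1/2})$. In particular, $\Rep(K,\F_q^n)=F^0_{(n),K}(q^{1/2})$ in every characteristic.
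\item For each $g\in G_n$, the number $q^{-n^2\rb(K)/2}\,\#\{f\mid f(t)=g\}$ depends only on the oriented framed knot type of $K$.
\end{enumerate}
\end{Corollary}

The natural next step would be to pass from numbers of points to varieties. The \emph{characteristic algebra} is the quotient of $\mathcal A(K)$ by the ideal generated by the image of $\partial$. Ng conjectured that, for knots of maximal Thurston--Bennequin number, its ungraded abelianization depends only on the smooth knot type, up to tame isomorphism and the addition of free generators \cite[Conjecture~3.14]{Ng}; see also \cite[Section~6.2]{Si}. Ng and Rutherford made the corresponding conjecture for an intermediate quotient, the partially abelianized characteristic algebra \cite[Conjecture~4.14]{NR}. Both conjectures are false.

\begin{Theorem}\label{thm:counter}
There are Legendrian knots $K_1$ and $K_2$ of the same oriented smooth knot type, both with maximal Thurston--Bennequin number $\tb=3$ and with $\rot=0$, whose varieties of ungraded augmentations to $\overline{\F}_2$ with $t=1$ have two and three irreducible components, respectively. Their ungraded abelianized characteristic algebras are therefore inequivalent, both over $\Z/2$ with $t=1$ and over $(\Z/2)[t^{\pm1}]$, and so are their partially abelianized characteristic algebras.
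\end{Theorem}

For $n=1$, Theorem~\ref{thm:main} says that a character $\theta$ of $\F_q^*$ produces $R^1_K$ if $\theta^2=1$ and $R^2_K$ otherwise. This refines the count in \cite{HR} and, over finite fields, Leverson's determination of the possible values of $t$ \cite{Le}. In higher dimensions, the closest result besides \cite{MR} is \cite[Theorem~A]{LR}, which expresses satellite ruling polynomials through representations with $f(t)$ in a Bruhat cell. Such counts involve only unipotent characters. Murray \cite{Mu} and Gorsky--Haiden \cite{GH} interpret total counts as homotopy cardinalities.

The proof in \cite{MR} passes through the DGA of a satellite, which is where characteristic $2$ enters, and through an inductive formula for the symmetrizer of the BMW algebra. We use neither. Following \cite{MR}, we specialize skein modules at $a=\infty$ and work with the reduced rulings of \cite{NR}, but an orthogonality argument lets us treat all colors at once. On the DGA side, we label the strands of a front by representations of $G_n$ and write \eqref{eq:def} as a product of operators. The operator of a crossing is a truncation of the Joyal--Street braiding \cite{JS}, acting on functions of flagged complexes. Such complexes underlie \cite{HR,NRSSZ} and Haiden's work on graded Legendrian skein modules \cite{Ha}. The key computation is that, for cuspidal labels, these operators are exactly those that count normal rulings.

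In Section~\ref{sec:skein} we express the specialized colored polynomials as sums over reduced rulings. Section~\ref{sec:rep} does the same for representation numbers and proves Theorem~\ref{thm:main}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}, and Section~\ref{sec:links} extends Theorem~\ref{thm:main} to links.

\section{Colored polynomials and reduced rulings}\label{sec:skein}

After writing ruling polynomials as products of operators, we recall the colored polynomials. We then show that the projector in their definition specializes to the projection onto reduced rulings.

\subsection{Ruling polynomials as state sums}\label{sec:states}

Fix a set of labels with an involution $\pi\mapsto\pi^\vee$ and non-zero scalars $z_\pi=z_{\pi^\vee}$. Label the strands of a front so that labels persist through crossings and the two branches of a cusp have dual labels. A generic vertical line meets the front in a word $X=(\pi_1,\dots,\pi_k)$, read from top to bottom. A \emph{matching} of $X$ is a fixed-point-free involution $\rho$ of $\{1,\dots,k\}$ with $\pi_{\rho(i)}=\pi_i^\vee$. Its orbits are called \emph{arcs}. Two arcs are disjoint, nested, or interlaced, and $\rho$ is \emph{normal at $i$} if $i$ and $i+1$ lie on two arcs that are disjoint or nested. Let $\cR(X)$ be the vector space with basis $\ket\rho$ indexed by matchings, and let $\bra\rho$ be the dual basis. We write $\tau_i$ for the interchange of positions $i$ and $i+1$ in words, matchings and tensor products.

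To a labeled front tangle $T$ we associate an operator $[T]$, acting from right to left. A right cusp inserts an arc and multiplies by $z_\pi^{-1}$. A left cusp deletes the arc joining its branches, and kills matchings without that arc. A crossing of strands $i$ and $i+1$ acts by
\begin{equation}\label{eq:sigma}
\sigma_i\ket\rho=\begin{cases}
0,&\rho(i)=i+1,\\
\ket{\tau_i\rho}+z_{\pi_i}\ket\rho,&\pi_i=\pi_{i+1}\text{ and $\rho$ is normal at $i$},\\
\ket{\tau_i\rho},&\text{otherwise}.
\end{cases}
\end{equation}
The same formula describes $\bra\rho\sigma_i$.

Until Section~\ref{sec:plat} we consider two cases at once, with $z_\pi=z=s-s^{-1}$. In the \emph{unoriented case} there is a single, self-dual label. In the \emph{oriented case} there are two dual labels, which record the direction of a strand. For a closed front $K$, the scalar $[K]$ is then $R^1_K(z)$, resp.\ $R^2_K(z)$, by the definition of normal rulings: the term $z\ket\rho$ is a switch.

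\subsection{The colored Kauffman and HOMFLY-PT polynomials}\label{sec:colored}

Let $\Hom(Y,X)$ be the Kauffman (resp.\ HOMFLY-PT) skein module over $\Q(a,s)$ of framed tangles with $X$ on the left and $Y$ on the right. As in \cite{MR,LR}, a positive curl is worth $a$, the empty link is worth $1$, and the crossing relation is $\sigma-\sigma^{-1}=z(1-E)$, where $E$ is the turn-back, resp.\ $\sigma-\sigma^{-1}=z$. Legendrian tangles are given the contact framing. Let $\cO\subset\Q(a,s)$ be the local ring of functions of degree at most $0$ in $a$. Its residue map $\cO\to\Q(s)$ is the specialization $a^{-1}=0$. By \eqref{eq:R}, the skein value of a Legendrian link $K$ lies in $\cO$ and specializes to $[K]$.

For any word $W$ the algebra $\End(W)$ is semisimple \cite{W,KM}. The tangles that factor through shorter words span an ideal. Its complementary central idempotent $p_W$ is characterized by two properties:
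\begin{itemize}
\item[(P1)] $1-p_W$ is a linear combination of tangles that factor through shorter words;
\item[(P2)] composing $p_W$ with a tangle to or from a shorter word gives $0$.
\end{itemize}
The quotient by the ideal is the Hecke algebra $H_k$ if $W$ consists of $k$ unoriented points, and $H_k\otimes H_l$ if $W$ has $k$ points of one direction and $l$ of the other. Here $H_k$ is the quotient of the braid group algebra by $\sigma_j^2=1+z\sigma_j$. For each partition $\lambda$ of $k$, fix a minimal idempotent $e_\lambda\in H_k$ of type $\lambda$, with $\sigma_je_{(k)}=se_{(k)}$. We write it as a combination of positive braids whose coefficients have poles only at $0$ and at roots of unity \cite{AM}.

The polynomial $F_{\lambda,K}$ is the Kauffman polynomial of the satellite of $K$ with pattern $p_We_\lambda$. The polynomial $P_{\lambda,\mu,K}$ is the HOMFLY-PT polynomial of the satellite with pattern $p_W(e_\lambda\otimes e_\mu)$, in which $|\lambda|$ strands are parallel to $K$ and $|\mu|$ are antiparallel; compare \cite{BB,HM}. Empty colors give the value $1$. For $\lambda=(n)$ the pattern $p_We_\lambda$ is the symmetrizer used in \cite{MR}.

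\subsection{Specializing the projector}

Put $\Sk(X)=\Hom(\varnothing,X)$, and let $\Sk^-(X)$ be the $\cO$-span of the Legendrian tangles in it. For a subword $W$ of consecutive letters of $X$, let $\Pi_W$ be the projection of $\cR(X)$ that kills the matchings with an arc inside $W$ and fixes the others.

\begin{Proposition}\label{prop:proj}
The assignment $T\mapsto[T]$ extends to a map $\Sk^-(X)\to\cR(X)$ that is linear over the specialization $\cO\to\Q(s)$. The projector $p_W$ preserves $\Sk^-(X)$, and $[p_Wv]=\Pi_W[v]$.
\end{Proposition}

\begin{proof}
Call a diagram in $\Sk(X)$ \emph{short} if it has the form $(1\otimes T_1\otimes1)T_2$, where $T_1\in\Hom(W',W)$ and $W'$ is shorter than $W$. Let $\Sk_{\rm sh}$ be the span of the short diagrams.

\textbf{Step 1.} \emph{We have $\dim\Sk(X)\le\dim\cR(X)$ and $\dim\Sk_{\rm sh}\le\dim\ker\Pi_W$.}

Crossing changes turn any diagram into a descending one, which is a scalar multiple of a fixed tangle determined by the matching of its endpoints. The error terms are smoothings, which have fewer crossings. By induction these fixed tangles span $\Sk(X)$. Crossing changes and smoothings of a short diagram are short, and the matching of a short diagram has an arc inside $W$. This gives the second bound.

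\textbf{Step 2.} \emph{There are Legendrian tangles $T_\alpha$ such that the $[T_\alpha]$ form a basis of $\cR(X)$, and a subset $J$ of the indices such that the $T_\alpha$ with $\alpha\in J$ are short and their states form a basis of $\ker\Pi_W$.}

Let $\rho$ have an arc $\{i<j\}$. We claim that $\ket\rho$ is a combination of states of Legendrian tangles that consist, from left to right, of a positive braid in positions $i,\dots,j$, a right cusp in positions $i,i+1$, and an arbitrary Legendrian tangle. We induct on the length of $X$ and then on $j-i$. If $j=i+1$, remove the arc. Otherwise $\tau_{j-1}\rho$ has the arc $\{i,j-1\}$, and by \eqref{eq:sigma} the vector $\sigma_{j-1}\ket{\tau_{j-1}\rho}$ equals $\ket\rho$ or $\ket\rho+z\ket{\tau_{j-1}\rho}$. This proves the claim. If the arc lies inside $W$, these tangles are short. Their states then lie in $\ker\Pi_W$, since crossings inside $W$ preserve the number of arcs inside $W$. Step 2 follows.

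\textbf{Step 3.} \emph{Completion of the proof.}

The reflected argument gives Legendrian tangles $T'_\beta\in\Hom(X,\varnothing)$ whose states form a basis of $\cR(X)^*$. Those with $\beta\in J$ are short, and their states span the $\bra\rho$ for which $\rho$ has an arc inside $W$. By \eqref{eq:R}, the matrix $\Gamma=(T'_\beta T_\alpha)$ has entries in $\cO$ and specializes to $([T'_\beta][T_\alpha])$. Hence both $\Gamma$ and its $J\times J$ block are invertible over $\cO$. By Step 1, the $T_\alpha$ form a basis of $\Sk(X)$, and those with $\alpha\in J$ form a basis of $\Sk_{\rm sh}$.

A Legendrian tangle pairs into $\cO$ with every $T'_\beta$, so the $T_\alpha$ are an $\cO$-basis of $\Sk^-(X)$. Define $[v]$ by $[T'_\beta][v]=(T'_\beta v)|_{a^{-1}=0}$ for all $\beta$. By \eqref{eq:R} this extends $T\mapsto[T]$.

Let $v\in\Sk^-(X)$. By (P1), $v-p_Wv=\sum_{\alpha\in J}u_\alpha T_\alpha$. By (P2), $T'_\beta p_Wv=0$ for $\beta\in J$. Thus $T'_\beta v=\sum_{\alpha\in J}\Gamma_{\beta\alpha}u_\alpha$ for $\beta\in J$, and so $u_\alpha\in\cO$. It follows that $p_Wv\in\Sk^-(X)$, that $[v]-[p_Wv]\in\ker\Pi_W$, and that $[p_Wv]$ involves no matching with an arc inside $W$. Therefore $[p_Wv]=\Pi_W[v]$.
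\end{proof}

\subsection{Colored ruling polynomials of plats}\label{sec:plat}

Return to a general set of labels. Let $K$ be in plat position, with $m$ right cusps and $N$ crossings, the $l$-th crossing from the left involving strands $i_l$ and $i_l+1$. Given $W=(\pi_1,\dots,\pi_k)$, put $W^\vee=(\pi_1^\vee,\dots,\pi_k^\vee)$. Replace each strand of $K$ by a \emph{cable} of $k$ vertical translates, labeled $W$ if the strand is directed to the right and $W^\vee$ otherwise.

A matching is \emph{reduced} if no arc lies inside a cable. Let $\Pi$ be the projection onto the span of the reduced matchings. Let $\Sigma_i$ be the product of the $k^2$ operators \eqref{eq:sigma} that make up a crossing of cables $i$ and $i+1$. Let $\rho_0$ be the matching that joins the $j$-th strands of cables $2i-1$ and $2i$, for all $i$ and $j$. Finally, let $e$ be a polynomial in those $\sigma_j$ with $\pi_j=\pi_{j+1}$, acting on one cable labeled $W$. Define
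\begin{equation}\label{eq:Rtilde}
\widetilde R_K(W,e)=\Big(\prod_{j=1}^kz_{\pi_j}^{-m}\Big)\,\bra{\rho_0}\,\Pi\Sigma_{i_1}\,\Pi\Sigma_{i_2}\cdots\Pi\Sigma_{i_N}\,e\,\ket{\rho_0}.
\end{equation}

Suppose that no letter of $W_1$ is equal or dual to a letter of $W_2$. Then a matching is a pair of matchings, one for each group of labels, and it is reduced exactly when both are. A crossing within one group acts only on the matching of that group, while a crossing between the groups changes neither matching. Hence
\begin{equation}\label{eq:factor}
\widetilde R_K(W_1W_2,e_1\otimes e_2)=\widetilde R_K(W_1,e_1)\,\widetilde R_K(W_2,e_2).
\end{equation}

\begin{Proposition}\label{prop:skein}
The polynomials $F_{\lambda,K}$ and $P_{\lambda,\mu,K}$ lie in $\cO$. With the words $W$ of Section~\ref{sec:colored},
\[
F^0_{\lambda,K}=\widetilde R_K(W,e_\lambda),\qquad P^0_{\lambda,\mu,K}=\widetilde R_K(W,e_\lambda\otimes e_\mu).
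\]
\end{Proposition}

\begin{proof}
The cabled front, with the pattern inserted, represents the framed satellite \cite[Section~3.1]{MR}. We have $p_W^2=p_W$, and properties (P1) and (P2) are preserved when tangles are turned around. So we may slide copies of the projector along $K$ and place one in every cable, before and after each crossing of $K$. By Proposition~\ref{prop:proj}, the skein value lies in $\cO$, and it specializes to the ruling state sum with $\Pi$ inserted at these places.

It remains to show that $\Pi$ takes the state of the cabled right cusps to $z^{-km}\ket{\rho_0}$; the left cusps are symmetric. (Compare \cite[Lemma~3.2]{NR}.) Define the size of a matching to be the number of interlaced pairs of arcs plus twice the number of nested pairs. A cabled cusp begins with $k$ disjoint arcs, of size $0$, and has $\binom k2$ crossings. Each crossing changes the size by at most $1$, and a switch does not change it. A reduced matching of the two cables has no disjoint pairs, so it has size at least $\binom k2$. Hence it can only arise with no switches, and then it is $\rho_0$.
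\end{proof}

\section{Representation numbers and characters}\label{sec:rep}

In this section we show that $\Rep(K,\chi)$ is also given by \eqref{eq:Rtilde}, with the cuspidal representations as labels. We first write it as a product of operators, then compute these for cuspidal labels, and finally pass to induced representations.

\subsection{Review of the DGA}\label{sec:dga}

We use the fully non-commutative DGA over $\Z$, with the signs of \cite{Ng,NRSSZ}. A Legendrian isotopy changes it by stabilizations and by isomorphisms that fix $t$; see \cite[Section~2.1]{LR}. A stabilization adds two generators and multiplies the number of representations by $q^{n^2}$, so \eqref{eq:def} is a Legendrian invariant. We may also use $m$ base points, replacing $t$ by their product in order along $K$ and $|G_n|^{-1}$ by $|G_n|^{-m}$.

Suppose that all right cusps of a front lie at the far right, and put a base point $t_j$ at each. The generators are the crossings, the right cusps $c_j$, and the $t_j^{\pm1}$. On a vertical line, let $\epsilon_i=1$ or $-1$ according as strand $i$ is directed right or left. The differential is computed from strictly upper triangular matrices $A=(a_{ij})$, which record half-disks to the left of the line, as follows \cite{Si}, \cite[Section~7]{NRSSZ}.
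\begin{itemize}
\item A left cusp inserts the diagonal block $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, with zeros in the rest of the new rows and columns.
\item A crossing $b$ of strands $i,i+1$ has $\partial b=a_{i,i+1}$. To its right, the $(i,i+1)$ entry is $0$. For $j<i$ the pair $(a_{ji},a_{j,i+1})$ becomes $(a_{ji}b+a_{j,i+1},\,a_{ji})$. For $j>i+1$ the pair $(a_{ij},a_{i+1,j})$ becomes $(a_{i+1,j},\,a_{ij}-\epsilon_i\epsilon_{i+1}b\,a_{i+1,j})$.
\item At the far right, $\partial c_j=t_j^{\epsilon_{2j-1}}+a_{2j-1,2j}$.
\end{itemize}
Let $B_i(x)$ be the identity matrix with $\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$ in block positions $i,i+1$. Given $f$, put $D=\operatorname{diag}(\epsilon_i)f(A)$. The equation $f(\partial b)=0$ says that $B_i(x)^{-1}DB_i(x)$ is strictly block upper triangular, where $x=f(b)$. When it holds, this conjugate is the matrix $D$ to the right of $b$.

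For a plat, the first matrix $D_0$ has blocks $\epsilon_{2j-1}I$ in positions $(2j-1,2j)$ and zeros elsewhere. A representation therefore consists of arbitrary matrices $f(c_j)$ together with matrices $x_1,\dots,x_N$ such that every
\begin{equation}\label{eq:D}
D_l=B_{i_l}(x_l)^{-1}D_{l-1}B_{i_l}(x_l)
\end{equation}
is strictly block upper triangular and the blocks $(D_N)_{2j-1,2j}$ are invertible. The base points are determined by
\begin{equation}\label{eq:t}
f(t_j)=-\epsilon\,\big((D_N)_{2j-1,2j}\big)^{\epsilon},\qquad\epsilon=\epsilon_{2j-1}.
\end{equation}

\subsection{Operators for strands labeled by representations}

Let $X=(M_1,\dots,M_k)$, where $M_i$ is a complex representation of $G_{n_i}$. Let $Q_X=L_XU_X$ be the group of invertible block upper triangular matrices with blocks of sizes $n_i$, where $L_X=\prod G_{n_i}$ and $U_X$ is the unipotent radical. It acts on $M_1\otimes\dots\otimes M_k$ through $L_X$. Let $\cD_X$ be the set of strictly block upper triangular matrices $D$ with $\ker D=\operatorname{im}D$, and set
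\[
S(X)=\{\psi\colon\cD_X\to M_1\otimes\dots\otimes M_k\mid\psi(g^{-1}Dg)=g^{-1}\psi(D)\text{ for }g\in Q_X\}.
\]
We extend each $\psi$ by zero outside $\cD_X$. Define $C_i\colon S(\tau_iX)\to S(X)$ by
\[
(C_i\psi)(D)=\sum_x\tau_i\,\psi\big(B_i(x)^{-1}DB_i(x)\big),\qquad D\in\cD_X,
\]
where $x$ runs over all $n_i\times n_{i+1}$ matrices. The function $C_i\psi$ is equivariant because, for $g\in Q_X$,
\begin{equation}\label{eq:push}
gB_i(x)=B_i(x')g',\qquad x'=(g_{ii}x+g_{i,i+1})g_{i+1,i+1}^{-1},
\end{equation}
where $g'\in Q_{\tau_iX}$ has the diagonal blocks of $g$, with the $i$-th and $(i+1)$-st interchanged.

Suppose that $M_{2j}=M_{2j-1}^\vee$ for all $j$, and let $\gamma_j\in M_{2j-1}\otimes M_{2j}$ be the canonical invariant tensor. Define $\mathsf r\in S(X)$ by $\mathsf r(D)=\bigotimes_j(D_{2j-1,2j}\otimes1)\gamma_j$ if all the blocks $D_{2j-1,2j}$ are invertible, and by $\mathsf r(D)=0$ otherwise. Let $D_*$ have identity blocks in positions $(2j-1,2j)$ and zeros elsewhere. Define $\mathsf l(\psi)$ by contracting the factors of $\psi(D_*)$ in consecutive pairs.

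\begin{Lemma}\label{lem:transfer}
Let $M$ be a representation of $G_n$ on which $-1$ acts by a scalar $\omega$. Let $e\in\End_{G_n}(M)$ and $\chi(g)=\operatorname{tr}(eg)$. Label the strands of the plat $K$ by $M$ when directed right and by $M^\vee$ when directed left, and let $e$ act on one factor $M$. Then
\[
\Rep(K,\chi)=\big(q^{n^2/2}/|G_n|\big)^m\big(\omega q^{-n^2/2}\big)^N\;\mathsf l\,C_{i_1}\cdots C_{i_N}\,e\,\mathsf r.
\]
\end{Lemma}

\begin{proof}
Put $\psi=C_{i_1}\cdots C_{i_N}e\,\mathsf r$. The contraction of $\psi(D_0)$ is a sum over the sequences $x_1,\dots,x_N$ allowed in \eqref{eq:D}. Each term contracts indices along $K$. It is the value of $\chi$ on the product of the matrices $((D_N)_{2j-1,2j})^{\epsilon_{2j-1}}$, taken in order along $K$. By \eqref{eq:t}, this product is $f(t)$ multiplied by $-1$ for each downward right cusp. Replacing $D_0$ by its conjugate $D_*$ contributes a factor $\omega$ for each downward left cusp. Thus
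\[
\mathsf l(\psi)=\omega^{\delta+1}\sum_{x_1,\dots,x_N}\chi(-f(t)),
\]
where $\delta=m+\rot(K)$ is the number of downward cusps. Since $\tb(K)\equiv N-m$ mod $2$ and $\tb(K)+\rot(K)$ is odd, we have $\delta+1\equiv N$ mod $2$. Finally, $\rb(K)=N+m$, and the $f(c_j)$ can be chosen in $q^{n^2m}$ ways.
\end{proof}

\subsection{Cuspidal labels}

An irreducible representation $\pi$ of $G_d$ is \emph{cuspidal} if it has no non-zero vector fixed by the unipotent radical of a proper parabolic subgroup. We use two standard facts. First, $\dim\pi=\prod_{j=1}^{d-1}(q^j-1)$ \cite{Gr}, so that
\begin{equation}\label{eq:z}
\frac{|G_d|}{q^{d^2/2}\dim\pi}=q^{d/2}-q^{-d/2}=:z_\pi.
\end{equation}
Second, the invariant bilinear form on a self-dual irreducible representation of $G_d$ is symmetric \cite{Z,FV}. We can therefore fix one representative of each cuspidal isomorphism class, together with invariant pairings, so that the canonical tensor $\gamma_\pi\in\pi\otimes\pi^\vee$ is always the flip of $\gamma_{\pi^\vee}$.

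Let $\omega_\pi$ be the scalar by which $-1$ acts on $\pi$. Put
\[
\xi(\pi,\pi')=\begin{cases}\omega_\pi\,q^{d(\pi)d(\pi')/2},&\pi'\in\{\pi,\pi^\vee\},\\ q^{d(\pi)d(\pi')/2},&\text{otherwise}.\end{cases}
\]
This is symmetric, and unchanged when either argument is dualized. For a matching $\rho$ of a word of cuspidal representations, let $\xi(\rho)$ be the product of $\xi$ over all interlaced pairs of arcs. Let $D_\rho$ have identity blocks in positions $(i,\rho(i))$ for $i<\rho(i)$, and zeros elsewhere. Let $\gamma_\rho$ be the tensor product of the $\gamma_{\pi_i}$ over the same pairs.

The following observation, which is checked by direct multiplication, will be used several times. Suppose that a space is a direct sum of \emph{sources} and \emph{targets}, arranged in pairs, and that $D$ kills the targets and maps each source isomorphically onto its partner. Let $y\colon V'\to V$ be a linear map between summands from different pairs, extended by zero.
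\begin{itemize}
\item[(a)] If $V,V'$ are both sources or both targets, and $\bar y$ is the corresponding map between their partners, then $(1+y)(1+\bar y)$ commutes with $D$.
\item[(b)] If $V$ is a target and $V'$ is a source, then $1+y$ commutes with $D$.
\end{itemize}

\begin{Lemma}\label{lem:basis}
Let $X=(\pi_1,\dots,\pi_k)$ be a word of cuspidal representations. Then $S(X)$ has a basis $\ket\rho$, indexed by the matchings of $X$, where $\ket\rho$ is supported on the $Q_X$-orbit of $D_\rho$ and takes the value $\xi(\rho)\gamma_\rho$ at $D_\rho$.
\end{Lemma}

\begin{proof}
A strictly upper triangular matrix of square zero is conjugate, by an upper triangular matrix, to one with entries $0$ and $1$ and at most one $1$ in each row and column \cite{Ba,Me}. So each orbit in $\cD_X$ contains a matrix $D$ that pairs off the basis vectors. Let $V_{ij}$ be the span of the basis vectors in block $i$ whose partners lie in block $j$. It is a target if $j>i$ and a source if $j<i$. Order the summands of block $i$ by listing the targets first and then the sources, each by increasing $j$.

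Let $y$ map a later summand of block $i$ to an earlier one. Then (a) or (b) gives an element of $Q_X$ that commutes with $D$ and has image $1+y$ in $L_X$; in case (a), $\bar y$ is strictly block upper triangular. If block $i$ has two or more non-zero summands, these elements generate the unipotent radical of a proper parabolic subgroup of the $i$-th factor. Cuspidality then gives $\psi(D)=0$ for all $\psi\in S(X)$.

The remaining orbits are those of the $D_\rho$, where $\rho$ pairs blocks of equal size. They are distinct, as one sees from the ranks of $D$ on the subquotients of the block flag. The stabilizer of $D_\rho$ has image $\{(g_i)\mid g_i=g_{\rho(i)}\}$ in $L_X$. Its invariant vectors are the multiples of $\gamma_\rho$ if $\pi_{\rho(i)}=\pi_i^\vee$ for all $i$, and are zero otherwise.
\end{proof}

We use this basis to identify $S(X)$ with $\cR(X)$, where the scalars $z_\pi$ are those of \eqref{eq:z}.

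\begin{Lemma}\label{lem:cross}
For words of cuspidal representations, $C_i=\xi(\pi_i,\pi_{i+1})\,\sigma_i$.
\end{Lemma}

\begin{proof}
Write $\xi=\xi(\pi_i,\pi_{i+1})$. Let $\psi\in S(\tau_iX)$, let $\rho$ be a matching of $X$, and put $D(x)=B_i(x)^{-1}D_\rho B_i(x)$. If $\rho(i)=i+1$, then $D(x)$ is never strictly block upper triangular, and $\bra\rho C_i=0$. Otherwise $D(0)=D_{\tau_i\rho}$ and $\tau_i\gamma_{\tau_i\rho}=\gamma_\rho$, and there are two cases.

\emph{The arcs at $i$ and $i+1$ are interlaced.} Either $i$ is a target and $i+1$ a source, or they have the same type and $\rho(i)<\rho(i+1)$. Write $B_i(x)=(1+x)B_i(0)$, viewing $x$ as a map from block $i+1$ to block $i$. By (a) or (b), $(1+x)u$ commutes with $D_\rho$ for some $u\in U_X$ that does not involve these two blocks. Hence $D(x)$ is conjugate to $D(0)$ under $U_{\tau_iX}$ for all $\xi^2$ values of $x$. Since $\xi(\rho)=\xi\cdot\xi(\tau_i\rho)$, we obtain $\bra\rho C_i=\xi\bra{\tau_i\rho}$.

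\emph{The matching $\rho$ is normal at $i$.} Either $i$ is a source and $i+1$ a target, or they have the same type and $\rho(i+1)<\rho(i)$. Now $\xi(\tau_i\rho)=\xi\cdot\xi(\rho)$, so $x=0$ contributes $\xi\bra{\tau_i\rho}$ to $\bra\rho C_i$. For invertible $x$, factor
\begin{equation}\label{eq:LU}
\begin{pmatrix}x&1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix}\begin{pmatrix}x&1\\0&-x^{-1}\end{pmatrix}.
\end{equation}
By (a) or (b), the first factor times an element of $U_X$ commutes with $D_\rho$. So $D(x)=g^{-1}D_\rho g$, where $g$ is block upper triangular with diagonal blocks $x$, $-x^{-1}$ in positions $i,i+1$ and identity blocks elsewhere on the diagonal. If $\pi_i\ne\pi_{i+1}$, then $\rho$ is not a matching of $\tau_iX$, and these terms vanish. If $\pi_i=\pi_{i+1}=\pi$, Schur orthogonality and \eqref{eq:z} give
\[
\sum_{x\in G_d}\tau_i\big(\pi(x^{-1})\otimes\pi(-x)\big)=\omega_\pi\frac{|G_d|}{\dim\pi}\cdot1=\xi z_\pi\cdot1,
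\]
so these terms contribute $\xi z_\pi\bra\rho$.

Finally, let $x$ be non-zero and not invertible. Change bases in blocks $i$ and $i+1$, and simultaneously in their partners, so that $x$ is a partial identity matrix. The calculation splits into a direct summand where $x$ is invertible and one where $x=0$. The resulting pairing is $\rho$ on the first and $\tau_i\rho$ on the second. Hence one of the blocks $\rho(i)$, $\rho(i+1)$ is paired with both $i$ and $i+1$, and $\psi(D(x))=0$ by the proof of Lemma~\ref{lem:basis}. In all cases we have found $\xi$ times \eqref{eq:sigma}.
\end{proof}

\subsection{Induced labels}\label{sec:ind}

Let $W=(\pi_1,\dots,\pi_k)$ be a word of cuspidal representations of total degree $n$, in which equal letters are consecutive. Let
\[
M=\{\phi\colon G_n\to\pi_1\otimes\dots\otimes\pi_k\mid\phi(gh)=h^{-1}\phi(g)\text{ for }h\in Q_W\}
\]
be the induced representation. On it, $-1$ acts by $\omega=\prod\omega_{\pi_j}$. We identify $M^\vee$ with the representation induced from $W^\vee$, using the pairing $\sum_{g\in G_n/Q_W}\langle\phi(g),\phi'(g)\rangle$. When $\pi_j=\pi_{j+1}$, define $T_j\in\End_{G_n}(M)$ by
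\[
(T_j\phi)(g)=\xi(\pi_j,\pi_j)^{-1}\sum_x\tau_j\,\phi(gB_j(x)).
\]
For a word $X$ in the letters $M$ and $M^\vee$, let $\widehat X$ be the word obtained by substituting the cables $W$ and $W^\vee$.

\begin{Lemma}\label{lem:cable}
The space $S(X)$ is identified with the span of the reduced matchings in $\cR(\widehat X)$ in such a way that
\begin{enumerate}
\item $\omega q^{-n^2/2}C_i=\Pi\Sigma_i$;
\item $T_j$, acting on a factor $M$, is $\sigma_j$ acting on the corresponding cable;
\item $\mathsf r=\xi(\rho_0)^{-1}\ket{\rho_0}$ and $\big(q^{n^2/2}/|G_n|\big)^m\,\mathsf l=\xi(\rho_0)\prod_jz_{\pi_j}^{-m}\bra{\rho_0}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A value $\psi(D)$ is a function on $L_X$. Put $\hat\psi(D)=\psi(D)(1)$, so that
\begin{equation}\label{eq:hat}
\psi(D)(g)=\hat\psi(g^{-1}Dg),\qquad g\in L_X.
\end{equation}
This identifies $S(X)$ with the functions in $S(\widehat X)$ that are supported on $\cD_X$. Since $D_\rho\in\cD_X$ exactly when $\rho$ is reduced, restriction to $\cD_X$ is $\Pi$.

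(1) Divide an $n\times n$ matrix $x$ into $k^2$ blocks according to $W$. Then $B_i(x)$ is the product of the matrices $B$ of the $k^2$ crossings in $\Sigma_i$, each evaluated at one block of $x$. So the two sides of (1) are sums of the same terms, apart from two differences. First, on the right each intermediate conjugate of $D$ must be strictly block upper triangular. This is automatic. In a non-zero term, $D\in\cD_X$ and $B_i(x)^{-1}DB_i(x)\in\cD_{\tau_iX}$, so the whole $2n\times2n$ diagonal block of $D$ in positions $i,i+1$ is zero, and it remains zero under the intermediate conjugations. Second, by Lemma~\ref{lem:cross} the sum on the right is divided by $\prod_{j,j'}\xi(\pi_j,\pi_{j'})$. The signs with $j\ne j'$ cancel in pairs, so this product is $\omega q^{n^2/2}$.

(2) This follows from \eqref{eq:hat} and Lemma~\ref{lem:cross}, because $B_j(x)\in L_X$ preserves $\cD_X$.

(3) The canonical tensor in $M\otimes M^\vee$ is the function of $(g,g')$ that vanishes unless $gQ_W=g'Q_W$ and equals $\bigotimes\gamma_{\pi_j}$ when $g=g'$. The same description holds in $M^\vee\otimes M$, by our choice of the $\gamma_\pi$. Thus $\hat{\mathsf r}(D_\rho)=0$ unless every block $(D_\rho)_{2j-1,2j}$ lies in $Q_W$. This forces $\rho=\rho_0$, and $\hat{\mathsf r}(D_{\rho_0})=\gamma_{\rho_0}$.

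Next, $D_*=D_{\rho_0}$ is fixed by those elements of $L_X$ whose blocks agree in consecutive pairs. By \eqref{eq:hat}, $\mathsf l(\psi)$ is therefore $[G_n:Q_W]^m$ times the contraction of $\hat\psi(D_{\rho_0})$. So $\mathsf l=\xi(\rho_0)\big([G_n:Q_W]\prod_j\dim\pi_j\big)^m\bra{\rho_0}$. Since $|Q_W|=q^{n^2/2}\prod_jq^{-d(\pi_j)^2/2}|G_{d(\pi_j)}|$, equation \eqref{eq:z} finishes the proof.
\end{proof}

By Harish-Chandra theory \cite{HL,Z}, every irreducible representation of $G_n$ occurs in some such $M$. Moreover, the $T_j$ generate $\End_{G_n}(M)$, which is a tensor product of Hecke algebras, one for each distinct letter $\pi$ of $W$. With our normalization the quadratic relation is $T_j^2=1+z_\pi T_j$. Indeed, $T_j^2$ is a combination of $1$ and $T_j$, and the coefficients can be read from Lemma~\ref{lem:cable}(2) with $W=(\pi,\pi)$ and $X=(M,M^\vee)$. So the factor belonging to $\pi$ is a Hecke algebra with $s=q^{d(\pi)/2}$.

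Given $\bl$, let $W$ contain $|\bl(\pi)|$ copies of each $\pi$, and put $e_{\bl}=\bigotimes_\pi e_{\bl(\pi)}$. Then $\chi_{\bl}$ is the character of the irreducible representation $e_{\bl}M$. This is Green's parametrization, normalized so that $\chi^{(n)}=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Proposition~\ref{prop:skein} and our choice of the $e_\lambda$. Put $K$ in plat position, and order $W$ so that the copies of $\pi$ and $\pi^\vee$ are adjacent. Apply Lemma~\ref{lem:transfer} with $e=e_{\bl}$ and substitute the formulas of Lemma~\ref{lem:cable}. The factors $\xi(\rho_0)^{\pm1}$ from the two ends cancel, and we obtain
\[
\Rep(K,\chi_{\bl})=\widetilde R_K(W,e_{\bl}).
\]
By \eqref{eq:factor}, this is a product over the sets $\{\pi,\pi^\vee\}$. If $\pi=\pi^\vee$, the factor is the unoriented state sum at $s=q^{d(\pi)/2}$. If $\pi\neq\pi^\vee$, regard the labels $\pi$ and $\pi^\vee$ as the directions right and left. The factor is then the oriented state sum, with $|\bl(\pi)|$ strands parallel to $K$ and $|\bl(\pi^\vee)|$ antiparallel. Proposition~\ref{prop:skein} identifies both kinds of factor.
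\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is a special case of the theorem. For (2), $\#\{f\mid f(t)=-g\}$ is a class function of $g$. By orthogonality of characters it equals $q^{n^2\rb(K)/2}\sum_{\bl}\Rep(K,\chi_{\bl})\overline{\chi_{\bl}(g)}$.
\end{proof}

\section{Augmentation varieties are not topological}\label{sec:counter}

We first find two links whose augmentation varieties differ, and then turn them into knots by a move that leaves the varieties essentially unchanged.

Throughout this section we work over $\Bbbk=\overline\F_2$. For an oriented Legendrian link $L$ with at least one base point on each component, let $V(L)$ be the variety of ungraded augmentations to $\Bbbk$ for which the product of all base point generators is $1$. Let $\nu(L)$ be its number of irreducible components. Stabilizing the DGA multiplies $V(L)$ by an affine line, adding a base point multiplies it by $\Bbbk^*$, and moving a base point changes it by an isomorphism. So $\nu$ is a Legendrian isotopy invariant. For a knot, $V(K)$ is the set of $\Bbbk$-points of the abelianized characteristic algebra with $t=1$. Tame isomorphisms and the addition of free generators preserve $\nu$.

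\subsection{Two orientations of the $4$-copy of the unknot}

Consider four vertical translates of the oriented Legendrian unknot with $\tb=-1$, numbered in order. Mishachev \cite{Mi} showed that Legendrian isotopies can permute the components of such a link only cyclically, and this suggests the following example. Let $L_1$ be obtained by reversing the orientations of components $2$ and $4$, and $L_2$ by reversing those of components $3$ and $4$.

Smoothly, the components are four fibers of a Hopf fibration, so any permutation of them is realized by a smooth isotopy. Hence $L_1$ and $L_2$ are isotopic as oriented links. Each component has $\rot=0$. Parallel components have linking number $-1$ and antiparallel ones $+1$, so both links have total Thurston--Bennequin number $-4+2(4-2)=0$.

\begin{Proposition}\label{prop:four}
We have $\nu(L_1)=2$ and $\nu(L_2)=3$.
\end{Proposition}

\begin{proof}
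With the parallel orientation, the DGA of the $4$-copy is generated by the entries of four $4\times4$ matrices: an arbitrary matrix $C$, a strictly upper triangular $Y$, a unipotent upper triangular $X$, and $\Delta=\operatorname{diag}(t_1,\dots,t_4)$. Modulo $2$,
\[
\partial C=1+\Delta X+YC+CY,\qquad\partial(\Delta X)=Y\Delta X+\Delta XY,\qquad\partial Y=Y^2;
\]
see \cite[Section~4]{NRSSZ} or \cite[Section~5]{LR}. For an augmentation, the first equation determines $\Delta X$, and the second follows from the other two. So an augmentation is a pair $(Y,C)$ such that $Y^2=0$ and $1+YC+CY$ is upper triangular, with non-zero diagonal entries $t_i$. The entries of $C$ on or above the diagonal are unconstrained, and we discard them. Index the other entries by $\Z/4$, as follows:
\[
u=(y_{12},y_{23},y_{34},c_{41}),\quad v=(y_{13},y_{24},c_{31},c_{42}),\quad w=(y_{14},c_{21},c_{32},c_{43}).
\]
The equations become
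\begin{equation}\label{eq:four}
u_iu_{i+1}=0,\qquad u_iv_{i+1}=v_iu_{i+2},\qquad t_i=1+u_iw_{i+1}+v_iv_{i+2}+w_iu_{i-1}\ne0.
\end{equation}
The solution set is the disjoint union of the closed set $Z_0=\{u=0\}$ and the open sets $Z_1=\{(u_1,u_3)\ne0\}$ and $Z_2=\{(u_2,u_4)\ne0\}$.

The set $Z_0$ is open in the affine space of all $(v,w)$. On it, $t_1=t_3=1+v_1v_3$ and $t_2=t_4=1+v_2v_4$. On $Z_1$ we have $u_2=u_4=0$, and the remaining equations say that $(u_1,u_3)$ lies in the kernel of $\left(\begin{smallmatrix}v_2&v_1\\v_3&v_4\end{smallmatrix}\right)$. Thus $Z_1$ is open in a vector bundle of rank $6$ over $\Bbbk^2\setminus0$. On it, $v_1v_3=v_2v_4$ and
\[
t_1=t_2=1+v_1v_3+u_1w_2,\qquad t_3=t_4=1+v_1v_3+u_3w_4.
\]
Shifting the indices gives $Z_2$, on which $t_2=t_3$ and $t_4=t_1$. All three sets are irreducible of dimension $8$.

Reversing a component inverts its $t_i$. So $V(L_1)$ is cut out by $t_1t_3=t_2t_4$. This holds on all of $Z_1$ and $Z_2$. On $Z_0$ it says $t_1^2=t_2^2$, that is, $v_1v_3=v_2v_4$. At such a point the matrix above has a kernel vector, and scaling this vector to zero shows that the point lies in $\overline{Z_1}$. Hence $V(L_1)$ has the two components $\overline{Z_1}$ and $\overline{Z_2}$.

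The variety $V(L_2)$ is cut out by $t_1t_2=t_3t_4$. This holds on all of $Z_0$ and $Z_2$. On $Z_1$ it says $u_1w_2=u_3w_4$, which defines a non-empty open subset $Z_1'$ of a subbundle of rank $5$. The irreducible sets $Z_1'$ and $Z_2$ are open in $V(L_2)$ and disjoint, so their closures are two components, of dimensions $7$ and $8$. Their boundaries have dimension less than $8$, so $Z_0$ is a third component.
\end{proof}

\subsection{Joining components}

Suppose that, on some vertical line, the top four strands of the front of an oriented link $L$ satisfy the following conditions:
\begin{itemize}
\item strands $1$ and $2$ continue to a right cusp at the far right, staying above all other strands;
\item strands $3$ and $4$ come from a left cusp immediately to the left of the line;
\item strands $2$ and $3$ have the same direction.
\end{itemize}
Let $L^+$ be the oriented link obtained by inserting a crossing of strands $2$ and $3$ at this line. It is an orientation-coherent band sum, with $\tb(L^+)=\tb(L)+1$ and the same total rotation number. The move reverses the pinch move of \cite{EHK}. What is special here is that every augmentation is non-zero on the new crossing.

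\begin{Lemma}\label{lem:move}
We have $\nu(L^+)=\nu(L)$.
\end{Lemma}

\begin{proof}
Push all right cusps of both fronts to the far right by the same moves, and use Section~\ref{sec:dga} with $n=1$. Let $D$ be the matrix just to the left of the line. It is the same function of the earlier crossings for both links, and $D^2=0$. The only non-zero entry in rows or columns $3$ and $4$ is $D_{34}=1$. In particular, the new crossing imposes no equation. If its value is $x$, then to its right the $(1,2)$ entry is $xD_{12}$. This entry persists to the top right cusp, so $x\ne0$.

For $x\neq0$, write $B_2(x)=(1+x^{-1}E_{32})p$ as in \eqref{eq:LU}, where the $E_{ij}$ are matrix units. Put $h=x^{-1}E_{42}$. Then $Dh=x^{-1}E_{32}$, and $hD=x^{-1}\sum_{j\ge5}D_{2j}E_{4j}$ is strictly upper triangular. The matrix $(1+Dh)(1+hD)=1+Dh+hD$ commutes with $D$. Hence
\[
B_2(x)^{-1}DB_2(x)=g^{-1}Dg,\qquad g=(1+hD)^{-1}p,
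\]
where $g$ is upper triangular with diagonal $(1,x,x^{-1},1,\dots,1)$.

Move $g$ to the right through the remaining crossings by \eqref{eq:push}, extending it by the identity at left cusps. This is an invertible regular change of the crossing variables. After it, the matrices for $L^+$ and $L$ are conjugate by an upper triangular matrix at every stage, so the equations for the two links correspond. By \eqref{eq:t}, the product of the $t_j$ is multiplied by $\prod_ig_{ii}^{-\epsilon_i}$, computed at the far right. The entries $x$ and $x^{-1}$ travel along strands with the same direction, so this factor is $1$. Therefore $V(L^+)\cong V(L)\times\Bbbk^*$.
\end{proof}

\begin{Lemma}\label{lem:band}
Let $L$ and $L'$ be Legendrian links with at least two components that are isotopic as oriented smooth links. After Legendrian isotopies, the move can be applied to both so that $L^+$ and $(L')^+$ have one component fewer and are again isotopic as oriented smooth links.
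\end{Lemma}

\begin{proof}
Choose an orientation-coherent band $\beta$ joining two components of $L$. Write $\beta_j$ for $\beta$ with $j$ additional left-handed full twists. We claim that, for all large $j$, the band sum along $\beta_j$ is realized by the move. The lemma follows by applying the claim to $\beta$ and to its image under the smooth isotopy, with the same $j$.

Reidemeister I moves create cusps of either direction. So after sliding the feet of $\beta$, we may assume that its core runs from the tip of a right cusp to the tip of a left cusp. We may also assume that the lower branch of the first cusp has the same direction as the upper branch of the second. Isotope the core to a Legendrian arc $\gamma$ that leaves the first cusp and enters the second from left to right. Arrange that its front contains a horizontal segment, traversed from left to right, lying above everything else.

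Push the two cusps along $\gamma$ until they face each other on this segment. This is a Legendrian isotopy supported in a standard neighborhood of $\gamma$, as in the construction of Legendrian ambient surgery \cite{DR}. Each cusp trails two vertical translates of $\gamma$. Now slide the left cusp just underneath the right cusp, extend the right cusp to the far right, and apply the move.

The result is the band sum along a coherent band with core $\gamma$, and hence along $\beta_{j_0}$ for some $j_0\in\Z$. Away from the new crossing the band follows the contact framing of $\gamma$. So each stabilization of $\gamma$ increases $j_0$ by $1$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Apply Lemma~\ref{lem:band} three times, starting from $L_1$ and $L_2$. This gives knots $K_1$ and $K_2$ of the same oriented smooth type, with $\tb=3$ and $\rot=0$. By Proposition~\ref{prop:four} and Lemma~\ref{lem:move}, $\nu(K_1)=2$ and $\nu(K_2)=3$. Both knots have augmentations, hence normal rulings \cite{Le}, so their Thurston--Bennequin number is maximal \cite{R}. An equivalence of partially abelianized characteristic algebras induces one of the abelianizations, and an equivalence over $(\Z/2)[t^{\pm1}]$ specializes to one with $t=1$. Each would force $\nu(K_1)=\nu(K_2)$.
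\end{proof}

\begin{Remark}
The point counts agree, as they must. For $q$ even, the two loci in \eqref{eq:four} each have $q^4\big(2(q-1)^2(q^2+1)+q^3+q-1\big)$ points over $\F_q$, although only one of them is equidimensional. The argument uses that equivalences fix $t$, as they do in \cite{Ng,NR}. It does not distinguish the algebras as abstract rings in which $t$ is an unmarked unit.
\end{Remark}

\section{The multi-component case}\label{sec:links}

Let $K=K_1\sqcup\dots\sqcup K_c$, with a base point $t_i$ on $K_i$, and fix dimensions $n_1,\dots,n_c$. Following \cite[Section~5]{MR}, we use representations of the composable version of the DGA. These assign an $n_i\times n_j$ matrix to each Reeb chord $b$ with upper endpoint on $K_i$ and lower endpoint on $K_j$. Put $n(b)=n_in_j$. For class functions $\chi_i$ on $G_{n_i}$, define
\[
\Rep(K,\chi_1,\dots,\chi_c)=\prod_bq^{-n(b)/2}\prod_i|G_{n_i}|^{-1}\sum_f\prod_i\chi_i(-f(t_i)).
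\]

\begin{Theorem}
For irreducible characters $\chi_i=\chi_{\bl_i}$, the formula of Theorem~\ref{thm:main} holds for $K$. In the Kauffman factor for $\pi$, the component $K_i$ is colored by $\bl_i(\pi)$. In the HOMFLY-PT factor for $\{\pi,\pi^\vee\}$, it is colored by $(\bl_i(\pi),\bl_i(\pi^\vee))$. Components with empty color are deleted.
\end{Theorem}

\begin{proof}
Give each component its own word $W_i$, induced representation and idempotent. Proposition~\ref{prop:proj} and Lemmas~\ref{lem:basis} and~\ref{lem:cross} were proved for arbitrary words, and the proof of Proposition~\ref{prop:skein} applies to each cable separately. In Lemma~\ref{lem:transfer} the contraction gives one trace for each component, and the parity identity holds for each component, with $N$ replaced by its number of self-crossings.

In Lemma~\ref{lem:cable}(1), the normalizing factor at a crossing of distinct components $K_i$ and $K_j$ is the inverse of $\prod\xi(\pi,\pi')$, taken over the letters $\pi$ of $W_i$ and $\pi'$ of $W_j$. This is $q^{-n_in_j/2}$ times a sign that depends only on $\{i,j\}$. The number of such crossings is even, so these signs cancel. Finally, each component has equally many left and right cusps, so the factors $\xi(\rho_0)^{\pm1}$ still cancel. The proof of Theorem~\ref{thm:main} now applies.
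\end{proof}

\end{document}
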